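\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\WS}{WS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\spn}{span}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[The Least Possible Supports of Smooth Wavelets]{The Least Possible Supports of Smooth Wavelets and Tight Framelets}
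\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the supports of a smooth tight wavelet frame can be. For dilation $2$ and smoothness $s$, the infimum of the total support length of the generators is exactly $\lfloor s\rfloor+1$, both for tight framelets and for orthonormal multiwavelets. In dimension $d$, the infimum of the total support volume per octave lies between $(\ln 2)\,d\binom{\lfloor s\rfloor+d}{d}$ and $d\binom{\lfloor s\rfloor+d}{d}$. It is therefore polynomial in the dimension, whereas for tensor products it is exponential. The lower bounds need no refinement equation and no invariance under translation or dilation, so they also apply to nonstationary and irregular systems. The upper bounds come from a new construction, which makes Alpert's discontinuous multiwavelets smooth while enlarging their total support by an arbitrarily small proportion.
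\end{abstract}

\maketitle

\section{Introduction and Motivations}

For a function $f$ on $\R^d$, a number $\lambda>0$ and $k\in\Z^d$, write $f_{\lambda;k}:=\lambda^{d/2}f(\lambda\cdot-k)$. Given a dilation factor $M>1$ and finite sets $\Phi,\Psi\subseteq L_2(\R^d)$, the homogeneous and nonhomogeneous wavelet systems are
\begin{align*}
\WS(\Psi)&:=\{\psi_{M^j;k} : j\in\Z,\ k\in\Z^d,\ \psi\in\Psi\},\\
\WS_0(\Phi;\Psi)&:=\{\phi_{1;k} : k\in\Z^d,\ \phi\in\Phi\}\cup\{\psi_{M^j;k} : j\ge0,\ k\in\Z^d,\ \psi\in\Psi\}.
\end{align*}
Elements are counted with multiplicity. A family $\{f_n\}$ in a Hilbert space is a \emph{tight frame} if $\sum_n|\la g,f_n\ra|^2$ is a fixed positive multiple of $\|g\|^2$. We write $H^s$ and $C^s$ for the Sobolev and H\"older spaces. Throughout, $r$ is a nonnegative integer, $\Pi$ is the space of polynomials on $\R^d$ of total degree at most $r$, and
\[
R:=\dim\Pi=\binom{r+d}{d}.
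\]

A good wavelet system should be smooth, should have small supports, and should be an orthonormal basis or at least a tight frame. These requirements compete, and the purpose of this paper is to find the exact terms of the competition. Following Hur and Ron \cite{HR:lcamp}, we measure the supports by
\begin{equation}\label{vol}
\vol(\Psi):=\sum_{\psi\in\Psi}|\supp\psi|,\qquad\text{and for $d=1$ also by}\qquad \len(\Psi):=\sum_{\psi\in\Psi}\diam\supp\psi .
\end{equation}
The number $\vol(\Psi)$ is the average number of wavelets of one level whose supports contain a given point. It thus counts the coefficients per level that are affected by a point singularity, or that are needed for a point evaluation. To compare different dilations one divides by $\log_2M$, the number of octaves in one level.

Let us recall what is known. For $M=2$, the Daubechies wavelet of order $N$ has support length $2N-1$ and smoothness asymptotic to $0.2075N$, so its length is about $9.6$ times its smoothness \cite{Daub:book}. This ratio was studied and improved in \cite{LZ,Volkmer}. The wish for shorter supports is one of the main reasons for using multiwavelets \cite{DGH} and tight framelets \cite{DHRS,RonShen}. Alpert's multiwavelets \cite{Alpert} have $r+1$ vanishing moments and total length only $r+1$, but they are discontinuous. Tight framelets supported in $[0,1]$ are studied in \cite{GV}. The classical restriction in the other direction comes from the refinement equation: a dyadic refinable function in $C^r$ with a finite mask has support length at least $r+2$ \cite{DL}. It says nothing about systems that are not derived from such a function.

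Han \cite{Han} studied wavelet systems without assuming refinability, with real dilations and with generators that change from level to level. He separated perfect reconstruction from stability and characterized the former. Perfect reconstruction alone does not restrict the supports. Indeed, let $\phi\in C_c^\infty(\R)$ have integral one and arbitrarily small support, and put $\Phi=\tilde\Phi=\{\phi\}$, $\Psi=\{\phi_{2;0},\phi_{2;1},\phi\}$ and $\tilde\Psi=\{\phi_{2;0},\phi_{2;1},-\phi\}$. The dyadic wavelet expansion telescopes, and by \cite[Lemma~4]{Han} the Fourier transforms form a pair of dual frames in the distribution space. We shall see that for tight frames there is a restriction, and that it can be computed exactly.

\begin{theorem}\label{thm:1}
Let $d=1$, $M=2$ and $s\ge0$.
\begin{enumerate}
\item[(i)] If $\Psi$ is a finite set of compactly supported functions in $H^s(\R)$ and $\WS(\Psi)$ is a tight frame for $L_2(\R)$, then $\len(\Psi)\ge\lfloor s\rfloor+1$.
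\item[(ii)] For every $\ep>0$ there are finite sets $\Phi,\Psi$ of compactly supported functions in $C^s(\R)\cap H^s(\R)$ such that $\WS_0(\Phi;\Psi)$ and $\WS(\Psi)$ are orthonormal bases of $L_2(\R)$ and $\len(\Psi)\le\lfloor s\rfloor+1+\ep$.
\end{enumerate}
\end{theorem}

Thus each derivative costs exactly one unit of support, fractional smoothness costs nothing, and redundancy does not lower the infimum. For example, there are orthonormal multiwavelets in $C^{0.99}$ whose total support length is as close as we like to that of the Haar wavelet. Our second result treats all dimensions.

\begin{theorem}\label{thm:2}
Let $d\ge1$, $s\ge0$ and $r=\lfloor s\rfloor$.
\begin{enumerate}
\item[(i)] Let $M>1$ be real. If $\Psi$ is a finite set of compactly supported functions in $H^s(\R^d)$ and $\WS(\Psi)$ is a tight frame for $L_2(\R^d)$, then
\[
\vol(\Psi)\ge(\ln2)\,dR\,\log_2M .
\]
If $d=1$, then also $\len(\Psi)\ge(r+1)\log_2M$.
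\item[(ii)] Let $\ep>0$ and let $M$ be a sufficiently large power of $2$. There are finite sets $\Phi,\Psi$ of compactly supported real-valued functions in $C^s(\R^d)\cap H^s(\R^d)$ such that $\WS_0(\Phi;\Psi)$ and $\WS(\Psi)$ are orthonormal bases of $L_2(\R^d)$, every $\psi\in\Psi$ is orthogonal to $\Pi$, and
\[
\vol(\Psi)\le(1+\ep)\,dR\,\log_2M .
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:2} determines the least volume per octave within the factor $1/\ln2<1.45$, uniformly in $d$ and $s$. For fixed $s$ it has order $d^{\lfloor s\rfloor+1}$. Tensor products of Daubechies wavelets have volume $(2^d-1)(2N-1)^d$. This exponential growth led Hur and Ron to very local systems that are not tight \cite{HR:lcamp,HR:riesz}, among them piecewise constant Riesz bases whose volume is bounded independently of $d$. Item (i) shows that tight frames cannot have bounded volume. Item (ii) shows that smooth orthonormal bases can nevertheless avoid exponential growth.

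The lower bounds are instances of a principle that involves neither translations nor dilations. Let $Q\subseteq\R^d$ be a closed cube of side one, let $F=\{f_n\}$ be a countable family in $L_2(Q)$, and put $S_n:=\supp f_n$. We call $F$ \emph{local} if, for every $\delta>0$, only finitely many $S_n$ have diameter greater than $\delta$. The \emph{overlap} of $F$ is
\begin{equation}\label{overlap}
\omega(F):=\limsup_{\ep\to0^+}\frac1{\log_2(1/\ep)}\sum_{n\,:\,|S_n|>\ep}|S_n| .
\end{equation}
For $d=1$ we define $\omega^*(F)$ in the same way with $\diam S_n$ in place of $|S_n|$. For the Haar basis both numbers equal one.

\begin{theorem}\label{thm:3}
Let $F$ be a local tight frame for $L_2(Q)$. Assume that either
\begin{enumerate}
\item[(a)] $F\subseteq H^r(Q)$ and $\Pi$ lies in the closure of $\spn F$ in $H^r(Q)$, or
\item[(b)] $\Pi\subseteq\spn F$.
\end{enumerate}
Then $\omega(F)\ge R\ln2$. If $d=1$, then $\omega^*(F)\ge r+1$.
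\end{theorem}

Condition (b) expresses vanishing moments. It holds for the restriction to $Q$ of a compactly supported tight frame $\WS_0(\Phi;\Psi)$ with $\Psi\perp\Pi$, as one sees by expanding a function that equals a given polynomial on a large neighborhood of $Q$. Alpert's basis satisfies (b) and has $\omega^*=r+1$, so it is optimal among all local tight frames satisfying (b). For nonstationary wavelets we obtain the following consequence.

\begin{cor}\label{cor:ns}
Let $\Phi$ and $\Psi^j$, $j\ge0$, be finite sets of compactly supported functions in $H^r(\R)$. Suppose that
$\{\phi_{1;k}:k\in\Z,\phi\in\Phi\}\cup\{\psi_{2^j;k}:j\ge0,k\in\Z,\psi\in\Psi^j\}$
is a tight frame for $L_2(\R)$ whose span is dense in $H^r(\R)$. Then
\[
\limsup_{J\to\infty}\frac1J\sum_{j=0}^{J-1}\len(\Psi^j)\ge r+1 .
\]
\end{cor}

In particular, $\len(\Psi^j)$ is unbounded if the span is dense in every Sobolev space. The growth of the supports in the $C^\infty$ constructions of \cite{CohenDyn,HanShen} therefore cannot be avoided by giving up the filter bank structure.

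We make some remarks on the scope and the origin of these results. The number of generators in Theorem~\ref{thm:1}(ii) is large, so the theorem does not settle the extremal problem for a single generator. For $d\ge2$ we do not remove the factor $\ln2$, and our examples need a large dilation. The closest precedent for Theorem~\ref{thm:3} known to us is the result of Cheon and Shader \cite{CS} that Haar matrices are the sparsest orthogonal matrices having a row without zeros. It is a finite analogue of the case $r=0$, and is related to Hansel's covering lemma \cite{Hansel}. Our construction uses Alpert's hierarchy in the binary tree form of \cite{TW}. The idea of smoothing a sharp cut by a local unitary operator goes back to the local cosine bases of Coifman and Meyer \cite{CM}. The operators used here are different, since they must fix polynomials. The passage to $M=2$ uses the intertwining theorem of Donovan, Geronimo and Hardin \cite{DGH}.

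Section~2 contains all the lower bounds. In section~3 we construct the bases of Theorem~\ref{thm:2}(ii), and in section~4 we use them to prove Theorem~\ref{thm:1}(ii).

\section{Lower Bounds for the Supports of Tight Frames}

A tight frame maps functions with disjoint supports to orthogonal coefficient sequences. In this section we deduce that, for a finite set of points, many frame elements must see at least two of the points. We then average over random sets of points.

Let $F=\{f_n\}_{n\in\Lambda}$ be a tight frame for $L_2(Q)$. A homogeneous system has infinitely many coarse elements, which must be left out of the count. We therefore allow a partition $\Lambda=\Lambda_0\cup\Lambda_1$ and assume only that $F_1:=\{f_n\}_{n\in\Lambda_1}$ is local. For Theorem~\ref{thm:3}, the set $\Lambda_0$ will be empty.

For $\Gamma\subseteq\Lambda$ put $C_\Gamma g:=(\la g,f_n\ra)_{n\in\Gamma}\in\ell_2(\Gamma)$. Let $\Gamma$ be finite and $0<\theta<1$. We call $x\in Q$ \emph{$(\Gamma,\theta)$-good} if, for every open ball $B$ centered at $x$, there is an $R$-dimensional space $G\subseteq L_2(B\cap Q)$ such that
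\begin{equation}\label{good}
\|C_{\Lambda_0\setminus\Gamma}\,g\|^2<\theta\,\|C_\Gamma g\|^2\qquad\forall\;g\in G\setminus\{0\}.
\end{equation}
The set $Q(\Gamma,\theta)$ of these points is closed, and it increases with $\Gamma$.

\begin{lemma}\label{lem:count}
For every finite set $T\subseteq Q$,
\begin{equation}\label{count}
(1-\theta)R\;\#\big(T\cap Q(\Gamma,\theta)\big)\le\#\Gamma+\#\{n\in\Lambda_1:\#(S_n\cap T)\ge2\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the union of $\Gamma$ and the last index set in \eqref{count}. It is finite because $F_1$ is local. For $n\in\Lambda_1\setminus\Gamma'$, the closed set $S_n$ contains at most one point of $T$. All but finitely many of these sets have diameter less than half the least distance between points of $T$. Hence there are disjoint balls $B_x$, centered at the points $x\in T$, such that each of these $S_n$ meets at most one ball.

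Put $\Delta:=\Gamma'\cup\Lambda_0$. Let $g\in L_2(B_x\cap Q)$ and $h\in L_2(B_y\cap Q)$ with $x\ne y$. Since $F$ is tight and $\la g,h\ra=0$,
\[
0=\sum_{n\in\Lambda}\la g,f_n\ra\la f_n,h\ra=\la C_\Delta g,C_\Delta h\ra .
\]
For each good point $x\in T$ choose $G_x\subseteq L_2(B_x\cap Q)$ as in \eqref{good}. The spaces $C_\Delta G_x$ are mutually orthogonal. They have dimension $R$, because $C_\Gamma$ is injective on $G_x$. As $\Delta\setminus\Gamma'=\Lambda_0\setminus\Gamma$, it follows from \eqref{good} that every unit vector $e\in C_\Delta G_x$ satisfies $\sum_{n\in\Gamma'}|e(n)|^2\ge1-\theta$. Sum this inequality over orthonormal bases of all the spaces $C_\Delta G_x$. By Bessel's inequality each $n\in\Gamma'$ contributes at most one to the sum, and \eqref{count} follows.
\end{proof}

\begin{lemma}\label{lem:average}
Suppose that for every $\theta\in(0,1)$, almost every $x\in Q$ is $(\Gamma,\theta)$-good for some finite $\Gamma$. Then $\omega(F_1)\ge R\ln2$. If $d=1$, then $\omega^*(F_1)\ge R$.
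\end{lemma}

\begin{proof}
Fix $\theta$, choose $\Gamma$ with $|Q(\Gamma,\theta)|\ge1-\theta$, and put $R':=(1-\theta)^2R$. For $n\in\Lambda_1$, let $v_n$ denote $|S_n|$ in the first assertion and $\diam S_n$ in the second. We may assume that the overlap in question is finite. Let $w$ be any larger number. Then $A(\ep):=\sum_{v_n>\ep}v_n\le w\log_2(1/\ep)+O(1)$ for $0<\ep<1$, and hence
\[
\sum_{v_n\le\ep}v_n^2=\int_0^\ep\sum_{u<v_n\le\ep}v_n\,du\le\int_0^\ep A(u)\,du=O\big(\ep\ln(1/\ep)\big),\qquad\ep\to0 .
\]
Splitting the following sum at $\ep=1/(N\ln N)$, we obtain
\begin{equation}\label{minsum}
\sum_{n\in\Lambda_1}\min(v_n,Nv_n^2)\le(w+o(1))\log_2N,\qquad N\to\infty .
\end{equation}

For the first assertion, let $T$ consist of $t$ independent uniformly distributed points of $Q$. Let $p_t(v)$ be the probability of at least two successes in $t$ independent trials with success probability $v$. Taking expectations in \eqref{count} gives
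\begin{equation}\label{expect}
R't\le\#\Gamma+\sum_{n\in\Lambda_1}p_t(v_n).
\end{equation}
We have $p_t(v)\le t(t-1)v^2$. The second success occurs at trial $k$ with probability $(k-1)v^2(1-v)^{k-2}$, and $\sum_{t\ge k}\frac1{t(t-1)}=\frac1{k-1}$. Therefore
\[
\sum_{t=2}^\infty\frac{p_t(v)}{t(t-1)}=\sum_{k=2}^\infty v^2(1-v)^{k-2}=v .
\]
Divide \eqref{expect} by $t(t-1)$ and sum over $2\le t\le N$. This gives $R'\ln N\le\#\Gamma+\sum_n\min(v_n,Nv_n^2)$, and \eqref{minsum} yields $w\ge R'\ln2$.

For the second assertion, let $t\ge1$ be real and take $T=Q\cap t^{-1}(\Z+u)$, where $u$ is uniformly distributed in $[0,1]$. The expected number of good points in $T$ is $t|Q(\Gamma,\theta)|$. An interval of length $v$ contains at least two points of $t^{-1}(\Z+u)$ with probability $q(tv)$, where $q(y):=\min(1,\max(y-1,0))$. Thus $R't\le\#\Gamma+\sum_nq(tv_n)$. Now $q(y)\le y^2/4$ and
\[
\int_0^\infty\frac{q(y)}{y^2}\,dy=\int_1^2\frac{y-1}{y^2}\,dy+\int_2^\infty\frac{dy}{y^2}=\ln2 .
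\]
Integration against $t^{-2}dt$ over $[1,N]$ gives $R'\ln N\le\#\Gamma+(\ln2)\sum_n\min(v_n,Nv_n^2)$, and \eqref{minsum} yields $w\ge R'$. In both cases it remains to let $\theta\to0$.
\end{proof}

Next we show that smoothness produces good points. For $f\in H^r(Q)$, put $Jf:=(\partial^\alpha f)_{|\alpha|\le r}$. This function takes values in $\C^R$.

\begin{lemma}\label{lem:jets}
Suppose that $F\subseteq H^r(Q)$, that $\sum_{n\in\Lambda_0}\|f_n\|_{H^r(Q)}^2<\infty$, and that the vectors $Jf_n(x)$, $n\in\Lambda$, span $\C^R$ for almost every $x\in Q$. Then the hypothesis of Lemma~\ref{lem:average} holds.
\end{lemma}

\begin{proof}
Let $x$ be an interior point of $Q$ at which the vectors span. Assume also that $x$ is a Lebesgue point of every $Jf_n$ and of the square integrable $\ell_2$-valued function $(Jf_n)_{n\in\Lambda_0}$. Almost every point has these properties. If $\Gamma$ is a sufficiently large finite set, then
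\begin{equation}\label{jetineq}
\sum_{n\in\Lambda_0\setminus\Gamma}|\la c,Jf_n(x)\ra|^2<\theta\sum_{n\in\Gamma}|\la c,Jf_n(x)\ra|^2\qquad\forall\;c\in\C^R,\ |c|=1 .
\end{equation}
Let $\rho_\delta$ be a standard mollifier of radius $\delta$ centered at $x$, and put $g_{c,\delta}:=\sum_{|\alpha|\le r}(-1)^{|\alpha|}c_\alpha\partial^\alpha\rho_\delta$. As $\delta\to0$, the sequence $C_{\Lambda_0\cup\Gamma}\,g_{c,\delta}$ converges in $\ell_2$ to $(\la c,Jf_n(x)\ra)_n$, uniformly for $|c|=1$. By \eqref{jetineq} and compactness, the space $\{g_{c,\delta}:c\in\C^R\}$ has dimension $R$ and satisfies \eqref{good} for all small $\delta$.
\end{proof}

We can now prove the lower bounds stated in section~1.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take $\Lambda_0=\emptyset$. In case (a), each monomial $p\in\Pi$ is the limit in $H^r(Q)$ of a sequence $g_i\in\spn F$, and we may assume that $Jg_i\to Jp$ almost everywhere. For almost every $x$, the span of the vectors $Jf_n(x)$ therefore contains $\{Jp(x):p\in\Pi\}=\C^R$. Lemmas~\ref{lem:jets} and \ref{lem:average} apply.

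In case (b), choose a finite $\Gamma$ with $\Pi\subseteq\spn\{f_n:n\in\Gamma\}$. For every ball $B$ centered in $Q$, the map $C_\Gamma$ is injective on $\chi_{B\cap Q}\Pi$. So every point is good, and Lemma~\ref{lem:average} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ns}]
We may assume that the upper limit is finite, so that $\len(\Psi^j)=O(j)$. The restriction $F$ of the system to $[0,1]$ is then a local tight frame satisfying (a). An element of level $j$ has support of diameter greater than $\ep$ only if $j\le(1+o(1))\log_2(1/\ep)$. For an interval $I$ we have $\sum_k|[0,1]\cap2^{-j}(I+k)|=|I|$, so the diameters at level $j$ add up to at most $\len(\Psi^j)$. Hence the upper limit is at least $\omega^*(F)\ge r+1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1}(i) and \ref{thm:2}(i)]
Restrict $\WS(\Psi)$ to $Q=[1,2]^d$. Let $\Lambda_0$ index the levels $j<0$ and $\Lambda_1$ the levels $j\ge0$. Then $F_1$ is local. We check the hypotheses of Lemma~\ref{lem:jets}. For $|\alpha|\le r$,
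\[
\sum_{j<0}\sum_{k\in\Z^d}\|\partial^\alpha\psi_{M^j;k}\|_{L_2(Q)}^2=\sum_{j<0}M^{2j|\alpha|}\int_{M^jQ}\sum_{k\in\Z^d}|\partial^\alpha\psi(y-k)|^2\,dy<\infty,
\]
because the integrand is locally integrable and the cubes $M^jQ\subseteq[0,2]^d$ have bounded overlap.

Fix a nonzero $\psi\in\Psi$, and suppose that the vectors $J\psi_{M^j;k}(x)$ fail to span $\C^R$ on a set of positive measure. Choose measurably a nonzero vector annihilating them, and apply Lusin's theorem. We obtain an integer $\mu\le r$, a compact set $E$ with $|E|>0$, and continuous functions $c_\alpha$ on $E$ such that $(c_\alpha)_{|\alpha|=\mu}$ is nowhere zero and
\[
\sum_{|\alpha|\le\mu}c_\alpha(x)\,\partial^\alpha\psi_{M^j;k}(x)=0,\qquad a.e.\ x\in E,\quad\forall\;j,k .
\]
Let $x_0\in E$ be a density point of $E$. Choose $k_j\in\Z^d$ with $|M^jx_0-k_j|\le\sqrt d$, and put $x_j(y):=M^{-j}(y+k_j)$. In any fixed ball, the set of $y$ with $x_j(y)\notin E$ has measure tending to zero as $j\to+\infty$. For almost all other $y$,
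\[
\sum_{|\alpha|\le\mu}M^{j(|\alpha|-\mu)}c_\alpha(x_j(y))\,\partial^\alpha\psi(y)=0 .
\]
In the limit, $\sum_{|\alpha|=\mu}c_\alpha(x_0)\partial^\alpha\psi=0$ almost everywhere. So a nonzero polynomial times $\hat\psi$ vanishes, which contradicts $\psi\ne0$.

Lemmas~\ref{lem:jets} and \ref{lem:average} now give $\omega(F_1)\ge R\ln2$. On the other hand, an element of level $j$ has support of measure greater than $\ep$ only if $j\le\log_2(1/\ep)/(d\log_2M)+O(1)$. The measures of the supports at level $j$ add up to at most $(1+O(M^{-j}))\vol(\Psi)$. Hence $\omega(F_1)\le\vol(\Psi)/(d\log_2M)$. For $d=1$ the same count gives $r+1\le\omega^*(F_1)\le\len(\Psi)/\log_2M$.
\end{proof}

\section{Smooth Orthonormal Multiwavelets with Small Supports}

In this section we prove Theorem~\ref{thm:2}(ii). A compactly supported function in $C^{s'}$ belongs to $C^s\cap H^s$ for $s<s'$. It therefore suffices, here and in section~4, to construct generators in $C^s$ with
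\[
r<s<r+1 .
\]
All functions in this section are real-valued, cubes have sides parallel to the axes, and distances are taken in the maximum norm.

A function is \emph{piecewise smooth} if on each cube $k+(0,1)^d$, $k\in\Z^d$, it agrees with an element of $C^\infty(\R^d)$. Let $\cP$ be the space of functions that agree with an element of $\Pi$ on each such cube. We first find a reflection that fixes polynomials and removes the jumps of finitely many given functions in a given region.

\begin{lemma}\label{lem:reflect}
Let $O\subseteq\R^d$ be bounded and open, and let $\zeta\in C_c^\infty(O)$. Let $\cF$ be a space of piecewise smooth functions with $\dim\cF|_O<\infty$. There are orthonormal piecewise smooth functions $z_1,\ldots,z_n$, with $n\le\dim\cF|_O$, which are compactly supported in $O$, are orthogonal to $\Pi$, and satisfy
\begin{equation}\label{reflect}
f-2\sum_{i=1}^n\la f,z_i\ra z_i\in(1-\zeta)f+C_c^\infty(O)\qquad\forall\;f\in\cF .
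\end{equation}
\end{lemma}

\begin{proof}
We may assume $O\ne\emptyset$. Choose $f_1,\ldots,f_n\in\cF$ whose restrictions to $O$ form a basis of $(\cF+\Pi)|_O$ modulo $\Pi|_O$. Together with a basis of $\Pi$ they are linearly independent in $L_2(O)$, so this system has a biorthogonal system in $C_c^\infty(O)$.

Let $\tau>0$, and choose $h_i\in C_c^\infty(O)$ with $\|\zeta f_i-h_i\|_2\le\tau$. Add to $\zeta f_i-h_i$ a combination of the biorthogonal functions with coefficients $O(\tau)$, so as to obtain $y_i\in\zeta f_i+C_c^\infty(O)$ with
\[
y_i\perp\Pi,\qquad\la f_l,y_i\ra=\tfrac\tau2\delta_{li},\qquad\|y_i\|_2=O(\tau).
\]
For small $\tau$ the matrix $(\tau\delta_{li}-\la y_l,y_i\ra)_{l,i}$ is positive definite. The functions in $C_c^\infty(O)$ that are orthogonal to $\Pi$ and to all $f_i$ and $y_i$ form an infinite-dimensional space. This space contains functions $w_1,\ldots,w_n$ having that matrix as their Gram matrix. The functions $z_i:=\tau^{-1/2}(y_i+w_i)$ are then orthonormal and orthogonal to $\Pi$, and
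\[
2\sum_{i=1}^n\la f_l,z_i\ra z_i=y_l+w_l\in\zeta f_l+C_c^\infty(O).
\]
Every $f\in\cF$ equals $\sum_la_lf_l+p$ on $O$ for some $p\in\Pi$. Since $\zeta p\in C_c^\infty(O)$, \eqref{reflect} follows.
\end{proof}

Put $m:=2^d$, and let $B_1,\ldots,B_m$ be the open cubes of side $3/4$ centered at the points of $\{0,1/2\}^d$. For $0<\eta<1/4$ define the collar
\[
\Sigma_\eta:=\{x\in\R^d:\dist(x_i,\Z)<\eta\text{ for some }i\}.
\]
If $Z$ is a finite orthonormal set supported in some $B_\ell$, then its integer shifts are orthonormal. The operator
\[
H_Zf:=f-2\sum_{k\in\Z^d}\sum_{z\in Z}\la f,z(\cdot-k)\ra z(\cdot-k)
\]
is therefore a self-adjoint unitary operator on $L_2(\R^d)$. It is also defined on locally square integrable functions, and $H_Zf(x)$ depends only on $f$ within distance one of $x$.

\begin{lemma}\label{lem:smooth}
There is $n_0$, depending only on $d$ and $r$, with the following property. For every $\eta\in(0,1/4)$ there are orthonormal sets $Z_1,\ldots,Z_m$, each consisting of at most $n_0$ piecewise smooth functions orthogonal to $\Pi$, such that $Z_\ell$ is compactly supported in $B_\ell\cap\Sigma_\eta$ and $U:=H_{Z_m}\cdots H_{Z_1}$ maps $\cP$ into $C^\infty(\R^d)$.
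\end{lemma}

\begin{proof}
Let $B_\ell'$ be the closed cube of side $1/2$ concentric with $B_\ell$. Choose $\zeta_\ell\in C_c^\infty(B_\ell\cap\Sigma_\eta)$ equal to one on $B_\ell'\cap\overline{\Sigma_{\eta/2}}$, and let $\tilde\zeta_\ell$ be its $\Z^d$-periodization. The integer shifts of the cubes $B'_\ell$ cover $\R^d$, so $\prod_{\ell}(1-\tilde\zeta_\ell)$ vanishes on $\Sigma_{\eta/2}$.

We choose the sets $Z_\ell$ inductively so that $U_\ell:=H_{Z_\ell}\cdots H_{Z_1}$ satisfies
\begin{equation}\label{induct}
U_\ell f-f\prod_{i\le\ell}(1-\tilde\zeta_i)\in C^\infty(\R^d)\qquad\forall\;f\in\cP .
\end{equation}
This is trivial for the identity $U_0$. Given $U_{\ell-1}$, the space $\cF:=U_{\ell-1}\cP$ consists of piecewise smooth functions and is invariant under integer shifts. The restriction of $U_{\ell-1}f$ to $B_\ell$ depends only on $f$ within distance $m$ of $B_\ell$. Hence $\dim\cF|_{B_\ell}\le n_0:=R(2m+2)^d$. Apply Lemma~\ref{lem:reflect} with $O=B_\ell\cap\Sigma_\eta$ and $\zeta=\zeta_\ell$ to obtain $Z_\ell$. Then $H_{Z_\ell}g-(1-\tilde\zeta_\ell)g\in C^\infty(\R^d)$ for all $g\in\cF$, which gives \eqref{induct}. For $\ell=m$ the product in \eqref{induct} vanishes near all the jumps of $f$, so $Uf$ is smooth.
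\end{proof}

Fix $\eta$ and let $M=2^K$ be large. Until further notice, constants may depend on $d,r,s,\eta$ but not on $M$. Put $Df:=f_{M;0}$, $\cA_0:=\cP\cap L_2(\R^d)$ and $\cA_j:=D^j\cA_0$. We replace $U$ by a nearby operator that preserves $\cA_1$.

Let $P$ be the orthogonal projection onto $\cA_1$. For $z\in Z_\ell$ we have $Pz\perp\Pi$ and $\|Pz-z\|_\infty=O(M^{-r-1})$. For large $M$, the function $Pz$ is still compactly supported in $B_\ell\cap\Sigma_\eta$. The Gram--Schmidt process turns $PZ_\ell$ into an orthonormal set $Z_\ell^M\subseteq\cA_1$ with the same three properties. Define
\[
U_M:=H_{Z_m^M}\cdots H_{Z_1^M}.
\]
This unitary operator commutes with integer shifts and maps $\cA_1$ onto itself. Both $U_M$ and its adjoint fix every $p\in\Pi$, and $U_Mf=f$ outside $\Sigma_\eta$. Comparing $U_M$ and $U$ one factor at a time, we find
\begin{equation}\label{UM}
|U_Mf(x)|+M^{r+1}|U_Mf(x)-Uf(x)|\le C\|f\|_{L_\infty(x+[-m,m]^d)},\qquad a.e.\ x .
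\end{equation}
We now apply $U_M$ at all scales in succession.

\begin{lemma}\label{lem:limit}
Let $M$ be sufficiently large. For a compactly supported $f\in\cA_0$, put $f_0:=f$ and $f_{j+1}:=D^jU_MD^{-j}f_j$. Then $f_j$ converges uniformly to a function $Tf$, and the following statements hold.
\begin{enumerate}
\item[(i)] $Tf\in C^s(\R^d)$, and $\supp Tf$ lies within distance $2m$ of $\supp f$.
\item[(ii)] $\la Tf,p\ra=\la f,p\ra$ for $p\in\Pi$, and $T$ extends to an isometry of $\cA_0$ into $L_2(\R^d)$ that commutes with integer shifts.
\item[(iii)] The spaces $V_j:=D^jT\cA_0$ increase with $j$, and their union is dense in $L_2(\R^d)$.
\item[(iv)] Almost every point has a neighborhood on which $Tf$ agrees with an element of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L:=2m+4$ and assume $M\ge L$. Define
\[
e_j(g):=\sup_B\min_{p\in\Pi}\|g-p\|_{L_\infty(B)},
\]
where $B$ runs over all cubes of side $LM^{-j}$. We claim that
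\begin{equation}\label{contract}
e_1(U_Mf)\le CM^{-r-1}e_0(f)\qquad\text{and}\qquad\|U_Mf-f\|_\infty\le Ce_0(f).
\end{equation}
Let $B$ be a cube of side $L/M$, and let $B^+$ be the concentric cube of side $L$. Choose $p\in\Pi$ such that $g:=f-p\in\cP$ satisfies $|g|\le e_0(f)$ on $B^+$. On $B$, the function $Ug$ depends only on the polynomial pieces of $g$ on the lattice cubes contained in $B^+$. By Lemma~\ref{lem:smooth}, it is there a combination of boundedly many shifts of $R$ fixed functions in $C_c^\infty(\R^d)$, with coefficients at most $Ce_0(f)$. By Taylor's theorem, $Ug$ is within $CM^{-r-1}e_0(f)$ of an element of $\Pi$ on $B$. By \eqref{UM}, the same holds for $U_Mf=p+U_Mg$. Moreover $U_Mf-f=U_Mg-g$, which is at most $Ce_0(f)$ in modulus on $B$. This proves \eqref{contract}.

Take $M$ so large that $CM^{-r-1}\le M^{-s}$. By induction $f_j\in\cA_j$, and rescaling \eqref{contract} gives $e_j(f_j)\le M^{-sj}e_0(f)$ and $\|f_{j+1}-f_j\|_\infty\le CM^{-sj}e_0(f)$. Hence $f_j$ converges uniformly, and
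\begin{equation}\label{rate}
\|Tf-f_j\|_\infty+e_j(Tf)\le CM^{-sj}e_0(f),\qquad j\ge0 .
\end{equation}
For fixed $M$, it follows that the differences of $Tf$ of order $r+1$ and step $h$ are $O(|h|^s)$ in $L_\infty$. Since $r<s<r+1$, this means $Tf\in C^s$. The $j$th step enlarges the support by at most $mM^{-j}$. This proves (i). Each step is unitary, commutes with integer shifts and preserves the moments against $\Pi$, so (ii) follows.

The map $T_j:=D^jTD^{-j}$ is an isometry of $\cA_j$ onto $V_j$, and
\begin{equation}\label{refine}
T=T_1U_M\qquad\text{on }\cA_0 .
\end{equation}
Hence $V_0\subseteq V_1$. Let $g\in C_c^\infty(\R^d)$ and let $g_j$ be its orthogonal projection onto $\cA_j$. Then $\|g-g_j\|_\infty\to0$ and $e_j(g_j)\to0$. By rescaling \eqref{rate}, $\|T_jg_j-g_j\|_\infty\le Ce_j(g_j)$. All the supports stay in a bounded set, so $T_jg_j\to g$ in $L_2$. This proves (iii).

Finally, $f_{j+1}=f_j$ outside $M^{-j}\Sigma_\eta$. So $f_{j+1}$ is a polynomial on each cube $M^{-j}(k+(\eta,1-\eta)^d)$. The later steps fix polynomials and have total range at most $2mM^{-j-1}$. Therefore $Tf$ agrees with an element of $\Pi$ near $x$ whenever
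\[
M^jx\in\Z^d+(\eta+2m/M,\,1-\eta-2m/M)^d\qquad\text{for some }j\ge0 .
\]
For $M>8m$ this open set is nonempty. The map $x\mapsto Mx$ is ergodic on $\R^d/\Z^d$, so almost every $x$ satisfies the condition.
\end{proof}

It remains to choose a basis of $V_1\ominus V_0$ with small supports.

\begin{proof}[Proof of Theorem~\ref{thm:2}(ii)]
Put $I_0:=[0,1)^d$, and let $\Phi$ be the image under $T$ of an orthonormal basis of $\chi_{I_0}\Pi$. The integer shifts of $\Phi$ form an orthonormal basis of $V_0$.

Let $X_0\subseteq L_2(I_0)$ be spanned by the restrictions to $I_0$ of $\Pi$ and of all integer shifts of the elements of $Z_1^M,\ldots,Z_m^M$. Then
\[
\dim X_0\le n_1:=R+2^dmn_0 ,
\]
and $n_1$ depends on neither $\eta$ nor $M$. Let $X$ be the closed span of the integer shifts of $X_0$, so that $\cA_0\subseteq X\subseteq\cA_1$. Each $H_{Z_\ell^M}$ is an involution which changes a function by an element of $X$. Hence $U_MX=X$, and \eqref{refine} gives
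\begin{equation}\label{split}
V_1\ominus V_0=T_1(\cA_1\ominus U_M\cA_0)=T_1U_M(X\ominus\cA_0)\oplus T_1(\cA_1\ominus X).
\end{equation}
Let $\Psi_1$ be the image under $T_1U_M$ of an orthonormal basis of $X_0\ominus\chi_{I_0}\Pi$. Its integer shifts form an orthonormal basis of the first summand, and $\vol(\Psi_1)\le n_1(1+4m)^d$.

For the second summand, bisect $I_0$ repeatedly, using the coordinate directions in cyclic order. The boxes of generations $di,\ldots,di+d-1$ have sides $2^{-i}$ or $2^{-i-1}$, and those of generation $dK$ are cubes of side $1/M$. For a box $I$ put $X_I:=\chi_IX_0$. If $I$ has children $I'$ and $I''$, put
\[
W_I:=(X_{I'}\oplus X_{I''})\ominus X_I .
\]
In generation $dK$ we have $X_I=\chi_I\Pi$. Therefore $\chi_{I_0}\cA_1\ominus X_0$ is the orthogonal sum of the spaces $W_I$ over the generations $0,\ldots,dK-1$. The spaces $X_{I'}$ and $X_{I''}$ have dimension at most $\dim X_I$, so $\dim W_I\le n_1$. If $I$ misses $\Sigma_\eta$, then all three spaces consist of polynomials, and $\dim W_I=R$.

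Let $\Psi_2$ be the image under $T_1$ of the union of orthonormal bases of the spaces $W_I$. Its integer shifts form an orthonormal basis of the second summand in \eqref{split}. Consider one of the generations $di,\ldots,di+d-1$. The boxes in it that meet $\Sigma_\eta$ have total volume at most $2d(\eta+2^{-i})$. For $w\in W_I$, the support of $T_1w$ lies within distance $2m/M$ of $I$, so its volume is at most $|I|(1+8m2^{i-K})^d$. For $\Psi:=\Psi_1\cup\Psi_2$ we conclude that
\begin{align*}
\vol(\Psi)&\le\vol(\Psi_1)+d\sum_{i=0}^{K-1}\big(R+2dn_1(\eta+2^{-i})\big)(1+8m2^{i-K})^d\\
&\le dK(R+2dn_1\eta)+C_0,
\end{align*}
where $C_0$ depends only on $d$ and $r$. Choose first $\eta$ with $2dn_1\eta\le\ep R/2$, and then $K$ large. This gives $\vol(\Psi)\le(1+\ep)dRK$.

By Lemma~\ref{lem:limit}, the generators lie in $C^s$ and $\WS_0(\Phi;\Psi)$ is an orthonormal basis. The dilates of a finitely generated shift-invariant space have trivial intersection \cite{JiaShen}, so $\WS(\Psi)$ is an orthonormal basis too. The compactly supported elements of $X\ominus\cA_0$ and $\cA_1\ominus X$ are orthogonal to $\Pi$. Since $U_M$ and $T_1$ preserve the moments against $\Pi$, we have $\Psi\perp\Pi$.
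\end{proof}

\section{Dyadic Multiwavelets on the Real Line}

In this section $d=1$, $r<s<r+1$, and the dilation is $2$. We first obtain a dyadic multiresolution analysis whose elements are polynomials near almost every point. We then cut it into nearly disjoint pieces, most of which have dimension at most $r+1$.

By a \emph{local multiresolution analysis} we mean an increasing sequence of closed spaces $Y_n=\{f(2^n\cdot):f\in Y_0\}$, $n\in\Z$, with dense union and trivial intersection in $L_2(\R)$, such that the integer shifts of finitely many compactly supported functions form a Riesz basis of $Y_0$. It is \emph{orthogonal} if these shifts can be taken orthonormal. We use two known results.
\begin{enumerate}
\item[(A)] The closed span in $L_2(\R)$ of the integer shifts of finitely many compactly supported functions has a Riesz basis consisting of the integer shifts of finitely many compactly supported functions \cite{BDR,Jia}.
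\item[(B)] For every local multiresolution analysis $(Y_n)$ there are an orthogonal local multiresolution analysis $(Y_n')$ and integers $q<q'$ such that $Y_q\subseteq Y_0'\subseteq Y_{q'}$ \cite{DGH}.
\end{enumerate}

\begin{lemma}\label{lem:dyadic}
There are an orthogonal local multiresolution analysis, with a finite set $\Theta\subseteq C^s(\R)$ of compactly supported orthonormal generators, and a closed $1$-periodic set $\Xi\subseteq\R$ of measure zero, such that every element of $\Theta$ agrees with an element of $\Pi$ on each interval disjoint from $\Xi$.
\end{lemma}

\begin{proof}
Take $M=2^K$ and $\Phi$ from section~3. Let $Y_0$ be the closed span of the functions $\phi(2^i\cdot-k)$ with $\phi\in\Phi$, $0\le i<K$ and $k\in\Z$. These are the integer shifts of finitely many compactly supported functions. Each $\phi$ lies in the span of the shifts of $\Phi$ dilated by $2^K$, so $Y_0\subseteq Y_1$. The union of the spaces $Y_n$ is dense because $V_j\subseteq Y_{Kj}$, and their intersection is trivial \cite{JiaShen}. By (A), $(Y_n)$ is a local multiresolution analysis. Let $\Theta\subseteq Y_{q'}$ be the set of generators given by (B).

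Only finitely many of the functions spanning $Y_{q'}$ are nonzero on a given bounded interval. On that interval, every element of $Y_{q'}$ is therefore a finite combination of them. By Lemma~\ref{lem:limit}, each element of $\Theta$ lies in $C^s$ and is locally in $\Pi$ outside a compact null set. Let $\Xi$ be the union of the integer shifts of these null sets.
\end{proof}

Choose an integer $L\ge1$ such that $\Theta$ is supported in $[-L,L]$. For $n\in\Z$ and $p\in\R$, define the spaces of finite linear combinations
\[
\cS_n:=\spn\{u_{2^n;k}:u\in\Theta,\ k\in\Z\},\qquad
\cS_{n,p}:=\spn\{u_{2^n;k}:u\in\Theta,\ |k-2^np|\le6L\}.
\]
By orthonormality and the size of the supports, $u_{2^n;k}$ is a combination of the functions $u'_{2^{n+1};l}$ with $u'\in\Theta$ and $|l-2k|\le3L$. In particular $\cS_n\subseteq\cS_{n+1}$.

For $p\in2^{-n}\Z$, let $E_{n,p}$ be the orthogonal projection onto the closed span of $L_2([p+2^{-n}L,\infty))$ and the functions $u_{2^n;k}$ with $u\in\Theta$ and $k\ge2^np$. It is a smooth substitute for multiplication by $\chi_{[p,\infty)}$.

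\begin{lemma}\label{lem:cut}
We have $E_{n,p}\cS_n\subseteq\cS_n$ and, in the order of orthogonal projections,
\begin{equation}\label{sandwich}
\chi_{[p+2^{-n}L,\infty)}\le E_{n,p}\le\chi_{[p-2^{-n}L,\infty)} .
\end{equation}
Moreover,
\begin{equation}\label{renew}
(E_{n,p}-E_{n+1,p})\cS_n\subseteq\cS_{n+1,p}.
\end{equation}
\end{lemma}

\begin{proof}
The inequalities \eqref{sandwich} are immediate from the definition. The projection $E_{n,p}$ fixes $u_{2^n;k}$ if $k\ge2^np$ and annihilates it otherwise, so it preserves $\cS_n$. If $|2k-2^{n+1}p|>3L$, then all $l$ with $|l-2k|\le3L$ lie on the same side of $2^{n+1}p$ as $2k$. In this case $E_{n,p}$ and $E_{n+1,p}$ agree on $u_{2^n;k}$. In the remaining case, $u_{2^n;k}$ and both of its images lie in $\cS_{n+1,p}$.
\end{proof}

By \eqref{renew}, replacing a cut by a finer one costs extra dimensions. We keep this cost small by making each new cut so fine that it can be left unchanged for many levels.

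\begin{proof}[Proof of Theorem~\ref{thm:1}(ii)]
Let $a\ge1$ and $N$ be integers with $2^N>20L2^a$. Constants denoted by $C$ depend only on $\Theta$ and $L$.

\emph{The spaces.} For $j\in\Z$ and $p\in2^{-j}\Z$, let $\nu_j(p)$ be the largest $\nu\in\{0,\ldots,N\}$ such that $p\in2^{\nu-j}\Z$. Put
\[
E_j^p:=E_{j+2N-\nu_j(p),\,p},\qquad G_j^p:=E_j^p-E_j^{p+2^{-j}} .
\]
The level $j+2N-\nu_j(p)$ is at least $j+N$. By \eqref{sandwich}, the projections $E_j^p$ therefore decrease with $p$. So the $G_j^p$, $p\in2^{-j}\Z$, are mutually orthogonal projections whose sum is the identity, and
\begin{equation}\label{cell}
G_j^p\le\chi_{[p-2^{-j-N}L,\;p+2^{-j}+2^{-j-N}L]} .
\end{equation}
If $p\notin2^{N-j}\Z$, then $\nu_{j+1}(p)=\nu_j(p)+1$, and hence $E_{j+1}^p=E_j^p$. If $p\in2^{N-j}\Z$, then $E_j^p=E_{j+N,p}$ and $E_{j+1}^p=E_{j+N+1,p}$. Using algebraic sums, define
\[
\cF_j:=\cS_{j-a}+\sum_{p\in2^{N-j}\Z}\ \sum_{n=j-a+1}^{j+N}\cS_{n,p},\qquad
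\cV_j:=\overline{\sum_{p\in2^{-j}\Z}E_j^p\cF_j}.
\]
Then $\cF_j\subseteq\cS_{j+N}$ and $\cF_j\subseteq\cF_{j+1}$. For $f\in\cF_j$ we have $E_j^pf=f$ if $p$ is far enough to the left, and $E_j^pf=0$ if $p$ is far enough to the right. Consequently
\begin{equation}\label{cells}
\cF_j\subseteq\cV_j=\bigoplus_{p\in2^{-j}\Z}G_j^p\cF_j .
\end{equation}
By Lemma~\ref{lem:cut}, each summand lies in $\cS_{j+2N}\subseteq C^s(\R)$.

We claim that $\cV_j\subseteq\cV_{j+1}$. Let $f\in\cF_j$ and $p\in2^{-j}\Z$. Then $E_{j+1}^pf\in\cV_{j+1}$. The difference $E_j^pf-E_{j+1}^pf$ vanishes unless $p\in2^{N-j}\Z$. In that case \eqref{renew} places it in $\cS_{j+N+1,p}\subseteq\cF_{j+1}\subseteq\cV_{j+1}$. This proves the claim.

The dilation $f\mapsto f(2\cdot)$ carries $G_j^p\cF_j$ onto $G_{j+1}^{p/2}\cF_{j+1}$, and hence $\cV_j$ onto $\cV_{j+1}$. Since $N\ge a$, translation by $2^N$ carries $G_0^p\cF_0$ onto $G_0^{p+2^N}\cF_0$. The union of the spaces $\cV_j$ is dense because $\cS_{j-a}\subseteq\cV_j$.

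\emph{Their dimensions.} For $p\in\Z$ put $\delta_p:=\dim G_0^p\cF_0$. By \eqref{cell}, $\delta_p$ is at most the dimension of the restriction of $\cF_0$ to $[p-1,p+2]$. The space $\cS_{-a}$ contributes at most $C$ to this dimension. It contributes at most $r+1$ if $2^{-a}[p-1,p+2]$ misses $\Xi$. Let $\sigma_a$ be the proportion of residues $p$ modulo $2^a$ for which this interval meets $\Xi$. Since $\Xi$ is a closed periodic null set, $\sigma_a\to0$ as $a\to\infty$.

Each of the other spaces $\cS_{n,q}$ in the definition of $\cF_0$ has dimension at most $C$ and is supported within distance $7L2^a$ of the point $q\in2^N\Z$. There are $N+a\le2N$ of them for each $q$. They affect at most $C2^a$ residues $p$ modulo $2^N$, and contribute at most $CN$ to each. Thus $\delta_p\le CN$ for all $p$, and
\begin{equation}\label{dimension}
\Delta:=\sum_{p=1}^{2^N}\delta_p\le2^N(r+1+C\sigma_a)+CN2^a .
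\end{equation}

\emph{The wavelets.} Let $p<p'$ be consecutive elements of $\Z\setminus2^N\Z$. The projection
\[
G:=E_0^p-E_0^{p'}=E_1^p-E_1^{p'}
\]
is a sum of projections $G_0^q$, and it is also a sum of projections $G_1^q$. By \eqref{cells}, it leaves both $\cV_0$ and $\cV_1$ invariant. So $\cV_1\ominus\cV_0$ is the orthogonal sum of the spaces $G\cV_1\ominus G\cV_0$ over all such pairs. Let $\Psi'$ be the union of orthonormal bases of these spaces for $1\le p<p'\le2^N+1$. The translates of $\Psi'$ by $2^N\Z$ form an orthonormal basis of $\cV_1\ominus\cV_0$.

Between $1$ and $2^N+1$ the summands in \eqref{cells} make up one period of $\cV_0$ and two periods of $\cV_1$. Hence $\#\Psi'=2\Delta-\Delta=\Delta$. By \eqref{cell}, an element of $\Psi'$ belonging to the pair $p<p'$ has support of diameter at most $p'-p+2^{1-N}L$. We have $p'-p=1$ except for the pair $2^N-1<2^N+1$, to which at most $CN$ elements belong. Therefore
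\[
\len(\Psi')\le(1+2^{1-N}L)\Delta+CN .
\]

Put $\Psi:=\{\psi_{2^N;0}:\psi\in\Psi'\}$. Obtain $\Phi$ by the same dilation from orthonormal bases of the spaces $G_0^p\cF_0$, $1\le p\le2^N$. The integer shifts of $\Phi$ and of $\Psi$ form orthonormal bases of $\cV_N$ and of $\cV_{N+1}\ominus\cV_N$, respectively. As in section~3, $\WS_0(\Phi;\Psi)$ and $\WS(\Psi)$ are orthonormal bases of $L_2(\R)$, now with dilation $2$. Their generators are compactly supported and lie in $C^s(\R)$. By \eqref{dimension},
\[
\len(\Psi)=2^{-N}\len(\Psi')\le(1+2^{1-N}L)\big(r+1+C\sigma_a+CN2^{a-N}\big)+CN2^{-N}.
\]
Choosing first $a$ and then $N$ large, we obtain $\len(\Psi)\le r+1+\ep$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alpert}
B.~K.~Alpert, A class of bases in $L^2$ for the sparse representation of integral operators, \emph{SIAM J. Math. Anal.} \textbf{24} (1993), 246--262.

\bibitem{BDR}
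C.~de~Boor, R.~A.~DeVore, and A.~Ron, The structure of finitely generated shift-invariant spaces in $L_2(\R^d)$, \emph{J. Funct. Anal.} \textbf{119} (1994), 37--78.

\bibitem{CS}
G.-S.~Cheon and B.~L.~Shader, Sparse orthogonal matrices and the Haar wavelet, \emph{Discrete Appl. Math.} \textbf{101} (2000), 63--76.

\bibitem{CohenDyn}
A.~Cohen and N.~Dyn, Nonstationary subdivision schemes and multiresolution analysis, \emph{SIAM J. Math. Anal.} \textbf{27} (1996), 1745--1769.

\bibitem{CM}
R.~R.~Coifman and Y.~Meyer, Remarques sur l'analyse de Fourier \`a fen\^etre, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{312} (1991), 259--261.

\bibitem{Daub:book}
I.~Daubechies, Ten lectures on wavelets, SIAM, Philadelphia, 1992.

\bibitem{DHRS}
I.~Daubechies, B.~Han, A.~Ron, and Z.~Shen, Framelets: MRA-based constructions of wavelet frames, \emph{Appl. Comput. Harmon. Anal.} \textbf{14} (2003), 1--46.

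\bibitem{DL}
I.~Daubechies and J.~C.~Lagarias, Two-scale difference equations I. Existence and global regularity of solutions, \emph{SIAM J. Math. Anal.} \textbf{22} (1991), 1388--1410.

\bibitem{DGH}
G.~C.~Donovan, J.~S.~Geronimo, and D.~P.~Hardin, Intertwining multiresolution analyses and the construction of piecewise-polynomial wavelets, \emph{SIAM J. Math. Anal.} \textbf{27} (1996), 1791--1815.

\bibitem{GV}
F.~G\'omez-Cubillo and S.~Villullas, Univariate tight wavelet frames of minimal support, arXiv:1901.08034.

\bibitem{Han}
B.~Han, Pairs of frequency-based nonhomogeneous dual wavelet frames in the distribution space, \emph{Appl. Comput. Harmon. Anal.} \textbf{29} (2010), 330--353.

\bibitem{HanShen}
B.~Han and Z.~Shen, Compactly supported symmetric $C^\infty$ wavelets with spectral approximation order, \emph{SIAM J. Math. Anal.} \textbf{40} (2008), 905--938.

\bibitem{Hansel}
G.~Hansel, Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables, \emph{C. R. Acad. Sci. Paris} \textbf{258} (1964), 6037--6040.

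\bibitem{HR:lcamp}
Y.~Hur and A.~Ron, L-CAMP: Extremely local high-performance wavelet representations in high spatial dimension, \emph{IEEE Trans. Inform. Theory} \textbf{54} (2008), 2196--2209.

\bibitem{HR:riesz}
Y.~Hur and A.~Ron, High-performance very local Riesz wavelet bases of $L_2(\R^n)$, \emph{SIAM J. Math. Anal.} \textbf{44} (2012), 2237--2265.

\bibitem{Jia}
R.-Q.~Jia, Shift-invariant spaces on the real line, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 785--793.

\bibitem{JiaShen}
R.-Q.~Jia and Z.~Shen, Multiresolution and wavelets, \emph{Proc. Edinburgh Math. Soc.} \textbf{37} (1994), 271--300.

\bibitem{LZ}
P.~G.~Lemari\'e-Rieusset and E.~Zahrouni, More regular wavelets, \emph{Appl. Comput. Harmon. Anal.} \textbf{5} (1998), 92--105.

\bibitem{RonShen}
A.~Ron and Z.~Shen, Affine systems in $L_2(\R^d)$: the analysis of the analysis operator, \emph{J. Funct. Anal.} \textbf{148} (1997), 408--447.

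\bibitem{TW}
J.~Tausch and J.~White, Multiscale bases for the sparse representation of boundary integral operators on complex geometry, \emph{SIAM J. Sci. Comput.} \textbf{24} (2003), 1610--1629.

\bibitem{Volkmer}
H.~Volkmer, Asymptotic regularity of compactly supported wavelets, \emph{SIAM J. Math. Anal.} \textbf{26} (1995), 1075--1087.

\end{thebibliography}
\end{document}
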